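\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\intZ}{\mathbb{Z}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\complexC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Height fluctuations of stationary TASEP on a ring:\\ sharp error bounds for all times and densities}
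\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the stationary totally asymmetric simple exclusion process on a ring, Liu found the limit law of the height in the relaxation time scale. We show that this two-parameter family of laws approximates the height for every ring size, particle number, time and location. The Kolmogorov distance is at most an absolute constant times $\Sigma^{-1}+M^{-1}$, where $\Sigma$ is the size of the height fluctuations and $M$ is comparable to the smaller of the numbers of particles and holes. Both terms are of optimal order.
\end{abstract}

\section{Introduction}

Place $N$ particles on a ring of $L$ sites, $1\le N\le L-1$, with all $\binom LN$ configurations equally likely. Each particle jumps at rate one to the next site on its right if that site is empty. This is the stationary totally asymmetric simple exclusion process (TASEP) on a ring. Let $\eta_j(t)$, $j\in\intZ$, be the periodically extended occupation variables, and let $J_0(t)$ be the number of jumps from site $0$ to site $1$ up to time $t$. The height function is determined by
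\[
h_t(0)=2J_0(t),\qquad h_t(\ell)-h_t(\ell-1)=1-2\eta_\ell(t),\qquad \ell\in\intZ .
\]
We write
\begin{equation}\label{eq:param}
\rho=\frac NL,\qquad \chi=\rho(1-\rho),\qquad M=\chi L,\qquad \tau=\frac{\sqrt\chi\,t}{L^{3/2}},\qquad \gamma=\frac{\ell-(1-2\rho)t}{L},
\end{equation}
and $\|\gamma\|=\operatorname{dist}(\gamma,\intZ)$. Note that $M\le\min(N,L-N)\le 2M$. By stationarity, $\EE h_t(\ell)=(1-2\rho)\ell+2\chi tL/(L-1)$. We study
\[
X=X(t,\ell)=\frac{h_t(\ell)-\EE h_t(\ell)}{-2\sqrt M}.
\]

The regime in which $\tau$ is of order one is the relaxation time scale, which goes back to Gwa and Spohn \cite{GS}. Limit laws in this regime were found by Prolhac \cite{Pro} and by Baik and Liu \cite{BL18}. For the stationary process, Liu \cite{Liu} proved that if $\tau$ and $\gamma$ are fixed and $\rho$ stays in a compact subset of $(0,1)$, then the distribution function of $X$ converges to
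\[
F(x;\tau,\gamma):=F_U(x-\tau;\tau,\gamma),
\]
where $F_U$ is recalled in Section~\ref{sec:limit}. This was extended to multi-point distributions in \cite{BL19,BL21}, to general initial conditions by Baik, Liao and Liu \cite{BLL}, and to ASEP and the periodic directed landscape by Aggarwal, Corwin and Schmid \cite{ACS}. These works prove limit theorems in which $N$ is proportional to $L$ and $\tau$ is of order one. The limits $\tau\to0$ and $\tau\to\infty$ of the limiting objects are studied in \cite{BLS,BLL,ACS}. Times $t\ll L^{3/2}$ are treated in \cite{BL16} for deterministic initial conditions. For arbitrary $N$, Schmid and Sly \cite{SS} showed that the mixing time has the order given by $\tau=1$.

We remove the assumptions on the density, the time and the location from Liu's theorem, and we find the order of the error. Set
\begin{equation}\label{eq:Sigma}
\sigma=\max\{\tau^{1/2},\tau^{1/3},\|\gamma\|^{1/2}\},\qquad
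\Sigma=\sqrt M\,\sigma=\max\big\{\chi^{3/4}t^{1/2}L^{-1/4},\ \chi^{2/3}t^{1/3},\ (\chi L\|\gamma\|)^{1/2}\big\}.
\end{equation}
The three terms of $\Sigma$ are the sizes of the diffusive fluctuations of the current, of the KPZ fluctuations, and of the fluctuations of the initial profile.

\begin{thm}\label{thm:main}
There are absolute constants $C,c,M_0>0$ such that the following holds. For all $1\le N\le L-1$, $t>0$ and $\ell\in\intZ$,
\begin{equation}\label{eq:main}
\sup_{x\in\realR}\big|\prob(X\le x)-F(x;\tau,\gamma)\big|\le C\Big(\frac1\Sigma+\frac1M\Big).
\end{equation}
If $M\ge M_0$, the left side is also at least $c\min\{1,\Sigma^{-1}+M^{-1}\}$.
\end{thm}

\begin{rmk}
In the setting of \cite{Liu} the error is therefore exactly of order $L^{-1/2}$. The term $1/\Sigma$ comes from the fact that the height is an integer. The term $1/M$ comes from the diffusion constant of the current, and it dominates when $\tau\gg M$. We do not prove the lower bound $c/M$ for $M<M_0$. The centering in \cite{Liu} omits the factor $L/(L-1)$ in the mean. This is harmless when $\tau$ is fixed, but not once $\tau$ is of order $L^2$.
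\end{rmk}

The theorem gives all limit laws of the height as $M$ and $\Sigma$ tend to infinity. To state them, recall the stationary TASEP on $\intZ$ with density $1/2$. By \cite{FS,BFP}, for each $w\in\realR$ its height function satisfies
\begin{equation}\label{eq:BR}
\lim_{t\to\infty}\prob\Big(\frac{h_t(2^{1/3}wt^{2/3})-t/2}{-2^{-1/3}t^{1/3}}\le x\Big)=F_w(x),
\end{equation}
where $F_w$ is the Baik--Rains distribution \cite{BR}. Let $\Phi$ be the standard normal distribution function.

\begin{cor}\label{cor:main}
Consider any sequence of parameters with $\min(N,L-N)\to\infty$ and $\Sigma\to\infty$. Reduce $\gamma$ modulo $1$ to $[-\frac12,\frac12]$.
\begin{enumerate}
\item[(a)] If $\tau\to\infty$, then $X/(\sqrt\pi\,\tau/2)^{1/2}$ converges in law to $\Phi$.
\item[(b)] If $\tau\to\tau_0\in(0,\infty)$ and $\gamma\to\gamma_0$, then $X$ converges in law to $F(\cdot\,;\tau_0,\gamma_0)$.
\item[(c)] If $\tau\to0$ and $\gamma/\tau^{2/3}\to2w$, then $X/\tau^{1/3}$ converges in law to $F_w$.
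\item[(d)] If $\tau\to0$ and $|\gamma|/\tau^{2/3}\to\infty$, then $X/(|\gamma|(1-|\gamma|))^{1/2}$ converges in law to $\Phi$.
\end{enumerate}
The same limits hold for a random variable with law $F(\cdot\,;\tau,\gamma)$.
\end{cor}

Every such sequence has a subsequence of one of these four types. The last statement contains the two limits of $F_U$ conjectured in \cite[Section 2]{Liu}. It is close to the results of \cite{BLS,BLL,ACS} mentioned above, and the point of the corollary is that it holds for the particle system in every joint limit.

We start from the exact formula of \cite{Liu}. Direct estimates of that formula grow exponentially in the left tail and for large $\tau$, so they cannot give \eqref{eq:main}. We use them only to show that the distribution function is close to a holomorphic function of $M^{-1/2}$ and the other parameters. At parameters which belong to an actual ring, separate arguments show that this function is close to $F$. Such parameters form a fine net, and Markov's inequality for polynomials then gives the sharp rate. This adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} from random matrix theory. From \cite{BLS} we take the ideas of writing sums over Bethe roots as contour integrals for small $\tau$, and of leaving the unit disk for large $\tau$. The use of convexity to bound a lower tail is inspired by Paouris and Valettas \cite{PV}.

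Section~\ref{sec:limit} recalls $F_U$, and Section~\ref{sec:formula} puts the exact formula into a convenient form. The asymptotic analysis and the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are in Section~\ref{sec:asymp}. Appendix~\ref{sec:tail} contains the tail bounds. The letters $C,c$ and the implied constants denote positive absolute constants.

\section{The limiting distribution}\label{sec:limit}

For $0<|z|<1$ let
\[
A_1^0(z)=-\frac{\Li_{3/2}(z)}{\sqrt{2\pi}},\qquad A_2^0(z)=-\frac{\Li_{5/2}(z)}{\sqrt{2\pi}},\qquad B^0(z)=\frac1{4\pi}\int_0^z\frac{\Li_{1/2}(y)^2}{y}\,\dd y .
\]
Let $K_{z;x}$ be the kernel on $\{\xi:e^{-\xi^2/2}=z,\ \Re\xi<0\}$ given by
\[
K_{z;x}(\xi,\xi')=\sum_\eta\frac{e^{\varphi(\xi)+\varphi(\eta)+\gamma(\xi^2-\eta^2)/2}}{\xi\eta(\xi+\eta)(\eta+\xi')},\qquad
\varphi(\xi)=-\frac{\tau\xi^3}3+x\xi-\sqrt{\frac2\pi}\int_{-\infty}^\xi\Li_{1/2}(e^{-y^2/2})\,\dd y,
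\]
where $\eta$ runs over the same set. The function of \cite{Liu} is
\[
F_U(x;\tau,\gamma)=-\sqrt{2\pi}\oint\frac{\partial}{\partial x}\Big(e^{xA_1^0+\tau A_2^0+2B^0}\det(I-K_{z;x})\Big)\frac{\dd z}{2\pi\ii z^2}.
\]
We use only the following facts \cite[Theorem 1.1 and Section 2]{Liu}. The function $F(x;\tau,\gamma)$ is jointly continuous, is a distribution function in $x$, and is even and $1$-periodic in $\gamma$. If $\tau$ and $\gamma$ are fixed, $N=L/2$, $t=2\tau L^{3/2}$ and $\ell=\gamma L+O(1)$, then $X$ converges in law to $F(\cdot\,;\tau,\gamma)$ as $L\to\infty$. We call this the \emph{half-filled limit}.

The difference $X(t,\ell)-X(t,\ell')$ is a centered and scaled hypergeometric variable. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM}, so the Berry--Esseen theorem applies to it. The half-filled limit, taken along a subsequence, therefore gives the following for $|\gamma-\gamma'|\le1$. There are coupled variables $\xi_\gamma,\xi_{\gamma'}$ with laws $F(\cdot\,;\tau,\gamma)$ and $F(\cdot\,;\tau,\gamma')$ such that
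\begin{equation}\label{eq:couple}
\xi_\gamma-\xi_{\gamma'}\ \text{ is centered Gaussian with variance }\ |\gamma-\gamma'|(1-|\gamma-\gamma'|).
\end{equation}

\section{An exact formula in scaled variables}\label{sec:formula}

Put $\bar\rho=1-\rho$, $\eps=M^{-1/2}$ and $Y=Y(t,\ell)=(\ell-h_t(\ell))/2$. Then $Y$ is an integer and $X=\eps(Y-\EE Y)$. With an integer $n$ we associate
\begin{equation}\label{eq:xhat}
x=\eps(n-\EE Y),\qquad \hat x=\eps(n-\rho\ell+\chi t)=x-\frac{\tau}{1-\chi\eps^2}.
\end{equation}
We call these values of $x$ \emph{lattice points}, and we call the values $x+\eps/2$ \emph{midpoints}. Let
\[
\beta_k=\sqrt M\binom{kL}{kN}\rho^{kN}\bar\rho^{k(L-N)},\qquad k\ge1 .
\]

For $0<|z|<1$, the equation $(-w)^N(1+w)^{L-N}=\rho^N\bar\rho^{L-N}z$ has $L-N$ \emph{left roots} $u$ with $\Re u<-\rho$, and $N$ \emph{right roots} $v$ with $\Re v>-\rho$. Let $q_{\rm L}$ and $q_{\rm R}$ be the monic polynomials with these roots. Define
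\[
\cC_n(z)=\frac{\prod_u(-u)^{N+n}\prod_v(1+v)^{L-N+n-\ell}e^{tv}}{\prod_{u,v}(v-u)},\qquad
\cS_n(z)=\det\Big[\delta_{uu'}+\sum_v\frac{f(u)}{(u-v)(u'-v)f(v)}\Big]_{u,u'},
\]
and $\cD_n=\cC_n\cS_n$. Here $f(w)=q_{\rm R}(w)^2w^{1-2N-n}(1+w)^{1+n-\ell}e^{tw}/(w+\rho)$, with $q_{\rm R}$ replaced by $q_{\rm R}'$ at the right roots. Let $\prob_{\rm step}$ be the law of the process started with the particles at $-N+1,\dots,0$.

\begin{prop}[{\cite[Theorem 3.1 and Lemma 3.2]{Liu}, \cite[Theorem 7.2]{BL18}}]\label{prop:exact}
The function $\cD_n$ extends holomorphically to $\complexC\setminus\{0\}$, and
\begin{equation}\label{eq:exact}
\prob(Y\le n)=-\frac1{\beta_1}\oint\frac{\cD_{n+1}(z)-\cD_n(z)}{\eps}\,\frac{\dd z}{2\pi\ii z^2},\qquad
\prob_{\rm step}(Y\le n)=\oint\cD_n(z)\frac{\dd z}{2\pi\ii z}.
\end{equation}
\end{prop}

The index $k$ of \cite{Liu} is our $n+1$. The holomorphic extension comes from \cite[Lemma 3.2]{Liu}, which expresses $\cD_n$ through a Toeplitz determinant whose entries are sums of residues over all the roots.

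Substitute $w=-\rho+\eps\chi\omega$. With $Q(\omega)=(1-\eps\bar\rho\omega)(1+\eps\rho\omega)$, define
\begin{equation}\label{eq:UpV}
U(\omega)=\int_0^\omega\frac{\dd y}{Q(y)},\qquad \log p(\omega)=-\int_0^\omega\frac{y\,\dd y}{Q(y)},\qquad V(\omega)=\int_0^\omega\frac{y^2\,\dd y}{Q(y)},\qquad \Psi=\hat xU-\gamma\log p-\tau V .
\end{equation}
Then $p(\omega)=(1-\eps\bar\rho\omega)^N(1+\eps\rho\omega)^{L-N}$. The roots are the solutions of $p(\omega)=z$, and the imaginary axis separates the left roots from the right ones. Logarithmic differentiation shows that $e^\Psi$ is a constant multiple of $w^{-n}(1+w)^{n-\ell}e^{tw}$. Integrating upward along the imaginary axis, where $|p|\ge1$, we set
\begin{equation}\label{eq:AH}
A_1(z)=\int\frac{\log(1-z/p)}{Q}\frac{\dd\omega}{2\pi\ii},\qquad
A_2(z)=-\int\frac{\omega^2\log(1-z/p)}{Q}\frac{\dd\omega}{2\pi\ii},\qquad
H(\omega)=\int\frac{\log(1-z/p(y))}{y-\omega}\frac{\dd y}{2\pi\ii},
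\end{equation}
and $2B(z)=\int_0^zyA_1'(y)^2\,\dd y$. For complex measures $\mu,\nu$ let
\begin{equation}\label{eq:S}
S(\mu,\nu)=1+\sum_{m\ge1}\frac1{m!^2}\int\Big(\det\Big[\frac1{\omega_i-\omega_j'}\Big]_{i,j=1}^m\Big)^2\prod_{i=1}^m\mu(\dd\omega_i)\nu(\dd\omega_i').
\end{equation}

\begin{lm}\label{lm:formula}
We have
\begin{equation}\label{eq:series}
A_1(z)=-\sum_{k\ge1}\frac{\beta_k}kz^k,\qquad A_2(z)=-\sum_{k\ge1}\frac{\beta_k}k\frac{L}{kL-1}z^k,\qquad \cC_n=e^{\hat xA_1+\tau A_2+2B}.
\end{equation}
Moreover $\cS_n=S(\mu,\nu)$, where $\mu$ gives mass $(p/p')e^{\Psi+2H}$ to each left root and $\nu$ gives mass $(p/p')e^{-\Psi-2H}$ to each right root.
\end{lm}

\begin{proof}
Expand the logarithm in \eqref{eq:AH} and take the residue at $w=0$. For $A_2$, first integrate by parts using $(p^{-k})'=k\omega p^{-k}/Q$. This gives the two series, which are those of \cite{DL}. The Lagrange inversion formula gives
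\begin{equation}\label{eq:lagrange}
\sum_v\log(1+v)=\eps\rho A_1,\qquad\sum_u\log(-u)=\eps\bar\rho A_1,\qquad\sum_vv=\eps\chi(A_1+A_2/L).
\end{equation}
Hence $\prod_u(-u)^n\prod_v(1+v)^{n-\ell}e^{tv}=e^{\hat xA_1+\tau A_2}$.

Let $\cC^*$ be the remaining factor of $\cC_n$, so that $\cC^*(0)=1$. Put $\alpha=-\eps zA_1'$. Each root satisfies $z\partial_zw=w(1+w)/(L(w+\rho))$. Differentiating \eqref{eq:lagrange} therefore gives $\sum_v(v+\rho)^{-1}=-\sum_u(u+\rho)^{-1}=L(1+\alpha)$. Also
\[
z\partial_z\log(v-u)=\frac1L\Big(1+\frac{\chi}{(v+\rho)(u+\rho)}\Big).
\]
Thus $z\partial_z\log\cC^*=-2M\alpha-M+M(1+\alpha)^2=(zA_1')^2$, and so $\cC^*=e^{2B}$.

Finally, $1-z/p=(q_{\rm R}/w^N)(q_{\rm L}/(1+w)^{L-N})$. By Cauchy's formula, the first factor equals $e^H$ in the left half plane and the second equals $e^{-H}$ in the right half plane. Let $p_w$ denote $\dd p/\dd w$. Up to the constant that relates $e^\Psi$ to $w^{-n}(1+w)^{n-\ell}e^{tw}$, we obtain $f(u)=L(p/p_w)e^{\Psi+2H}$ and $1/f(v)=L^{-1}(p/p_w)e^{-\Psi-2H}$. Now expand the determinant $\cS_n$ in principal minors and apply the Cauchy--Binet formula. The constants and the Jacobians of $w\mapsto\omega$ cancel.
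\end{proof}

\section{Asymptotic analysis and proof of Theorem~\ref{thm:main}}\label{sec:asymp}

\subsection{Choice of the parameters}

Exchanging particles with holes and reflecting the ring replaces $(\rho,\gamma)$ by $(1-\rho,-\gamma)$. Replacing $\ell$ by $\ell+L$ does not change $X$. We therefore assume from now on that $\rho\le1/2$ and $|\gamma|\le1/2$.

Fix a small absolute constant $c_0$. For $|\eps\omega|\le c_0$, even when $\eps$ and $\rho$ are complex with $|\rho|\le1$,
\begin{equation}\label{eq:local}
U=\omega\,(1+O(|\eps\omega|)),\qquad \log p=-\tfrac12\omega^2(1+O(|\eps\omega|)),\qquad V=\tfrac13\omega^3(1+O(|\eps\omega|)).
\end{equation}

Given a scale $s\in(0,1]$, we write
\[
\delta=\eps/s,\qquad\tilde\tau=\tau/s^3,\qquad\tilde\gamma=\gamma/s^2,\qquad\tilde x=x/s,\qquad P=(\rho,\tilde\tau,\tilde\gamma,\tilde x).
\]
Let $\Lambda\ge\Lambda_0$, where $\Lambda_0$ is a large absolute constant. We call a real vector $P$ \emph{admissible} if
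\[
0\le\rho\le\tfrac12,\qquad\tilde\tau>0,\qquad|\tilde\gamma|\le\min\{2,\tfrac1{2s^2}\},\qquad\tilde\tau+|\tilde\gamma|\ge\tfrac12,\qquad\tilde\tau+|\tilde x|\le\Lambda .
\]
We call $(\delta,P)$ \emph{regular} if it comes from an actual choice of $(L,N,t,\ell)$, $P$ is admissible, $\delta\le\Lambda^{-4}$, and $\tilde\tau\ge\delta^5$. The last condition says that $\chi^2t=\tau/\eps^3\ge\delta^2$. Shorter times are treated separately in Section~\ref{sec:proof}.

\subsection{Preliminaries: level curves}

Since $|p|$ increases strictly with $|\Im\omega|$, the upper half of a level curve of $|p|$ is a graph over the real axis. Let $\omega_0\notin\realR$ satisfy $\eps|\omega_0|=c_0$ and $|\Re\omega_0|\ge|\omega_0|/2$. The \emph{arc from $\omega_0$} follows the level curve through $\omega_0$ away from the imaginary axis until it meets $\realR$. It ends beyond the zero of $p$ on that side. The next lemma controls these arcs uniformly in the density.

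\begin{lm}\label{lm:arc}
Let $\pm$ be the sign of $\Re\omega_0$, and write $y=\eps|\omega|$. On the arc from $\omega_0$,
\[
|\Re\omega|\ge|\Re\omega_0|,\qquad|\Re U|\le C\eps^{-1}\log(2+y),\qquad\pm\Re\big(V(\omega_0)-V(\omega)\big)\ge\eps^{-3}(cy^2-C)_+ .
\]
For $j\ge1$, the part of the arc with $y\le j$ has length at most $Cj^2/\eps$. It contains at most $1+CjM$ solutions of any equation $p=z$.
\end{lm}

\begin{proof}
Assume $\Im\omega_0>0$. The first bound holds by construction. Parametrize the arc by $\theta=\arg p$, so that $\dd\omega=-\ii Q\,\dd\theta/\omega$. Since $Q=1-\eps(1-2\rho)\omega-\eps^2\chi\omega^2$, we find
\[
\dd\Re\omega=-\Im\omega\,(|\omega|^{-2}+\eps^2\chi)\,\dd\theta,\qquad\dd\Re V=\Im\omega\,\dd\theta,\qquad
\big|\dd|\omega|\big|\le\frac{(2+y)\Im\omega}{|\omega|^2}\,|\dd\theta| .
\]
So $\Re V$ is monotone in the stated direction, and $\eps^3|\dd\Re V|\ge y^2|\dd y|/(2+y)$. This gives the third bound.

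Put $a=|1-\eps\bar\rho\omega|$ and $a'=|1+\eps\rho\omega|$, so that $\eps\Re U=\log a'-\log a$. By \eqref{eq:local} at $\omega_0$, we have $\rho\log a+\bar\rho\log a'=O(\rho)$ on the arc. If $a\le1$, then $y\le4$, so $\log a'\le4\rho$ and hence $\log a\ge-C$. Thus $-C\le\log a\le\log(1+y)$ in all cases, and the second bound follows.

Finally, $|\theta|\le C(N\bar\rho+(L-N)\rho)y\le CMy$ and $|\dd\omega|\le C\eps y|\dd\theta|$. These give the last two claims.
\end{proof}

\subsection{Holomorphic interpolation between rings}\label{sec:interp}

Fix $s$, $\Lambda$ and the sign of $\gamma$. Put $b=\Lambda^{1/4}$ and take $|z|=se^{-b}$.

Suppose first that $(\delta,P)$ is regular and that $x$ is a lattice point. Let $\Gamma(a,\phi)$ be the positively oriented closed contour obtained by cutting the two rays $-a+e^{\pm\ii\phi}\realR_+$ at $|\omega|=c_0/\eps$ and adding the arcs from their endpoints. Set
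\[
\Gamma_{\rm out}=\Gamma(b/s,2\pi/3),\qquad\Gamma_{\rm in}=\Gamma(b/s,4\pi/5),\qquad\Gamma_{\rm near}=\Gamma(1,2\pi/3).
\]
By \eqref{eq:local}, on the rays we have
\begin{equation}\label{eq:pbounds}
|p|\le e^{-c|\omega|^2}\ \text{ and }\ |p|^{1/4}\le s|z|^2\ \text{ on }\Gamma_{\rm in},\qquad
|p|\ge c\,e^{c|\omega|^2}\ge2|z|\ \text{ on }\Gamma_{\rm near}.
\end{equation}
On the arcs $|p|$ is constant. By Rouch\'e's theorem, $\Gamma_{\rm near}$ encloses all the left roots and $\Gamma_{\rm in}$ encloses none. All three contours enclose the left zero of $p$, which is the only possible singularity of $e^{\Psi+2H}$ in the left half plane. By the residue theorem we may replace $\mu$ in $S(\mu,\nu)$ by $\mu_0+\mu_1+\mu_2$, where
\[
\mu_0=e^\Psi\frac{\dd\omega}{2\pi\ii}\Big|_{\Gamma_{\rm main}},\qquad
\mu_1=(e^{2H}-1)\mu_0-\frac{p\,e^{\Psi+2H}}{p-z}\frac{\dd\omega}{2\pi\ii}\Big|_{\Gamma_{\rm in}},\qquad
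\mu_2=\frac{z\,e^{\Psi+2H}}{p-z}\frac{\dd\omega}{2\pi\ii}\Big|_{\Gamma_{\rm near}}.
\]
Here $\Gamma_{\rm main}=\Gamma_{\rm out}$ for $\gamma\ge0$ and $\Gamma_{\rm main}=\Gamma_{\rm in}$ for $\gamma\le0$. We replace $\nu$ by $\nu_0+\nu_1+\nu_2$ in the same way, using the reflected rays, the functions $-\Psi$ and $-H$, and the opposite choice of $\Gamma_{\rm main}$. Define
\[
\cG=\frac1{sA_1'(0)}\oint e^{\hat xA_1+\tau A_2+2B}\,S(\mu_0+\mu_1+\mu_2,\ \nu_0+\nu_1+\nu_2)\frac{\dd z}{2\pi\ii z^2}.
\]
By \eqref{eq:exact}, at every midpoint $x$ we have
\begin{equation}\label{eq:Gdiff}
\prob(X\le x)=\delta^{-1}\big(\cG(\tilde x+\delta/2)-\cG(\tilde x-\delta/2)\big).
\end{equation}

For $\Lambda^3\le r\le c_0/|\delta|$, define $\cG_r(\delta,P)$ by the same formula, keeping only the part $|s\omega|\le r$ of each ray and of the imaginary axis in \eqref{eq:AH}. By \eqref{eq:xhat} and \eqref{eq:UpV}, this definition makes sense for complex $\delta$ and $P$. It does not involve $\rho$ when $\delta=0$.

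\begin{lm}\label{lm:G}
Let $P$ be admissible and $r\ge\Lambda^3$. In (a) and (b), $\tilde x$ may be moved by at most $3$ in $\complexC$.
\begin{enumerate}
\item[(a)] For $|\delta|\le c_0/r$, the function $\cG_r$ is holomorphic and $|\cG_r|\le e^{\Lambda^5}$. This remains true when $\rho,\tilde\tau,\tilde\gamma$ are moved by at most $r^{-3}$ in $\complexC$.
\item[(b)] If $r'\ge r$ and $|\delta|\le c_0/r'$, then $|\cG_{r'}-\cG_r|\le e^{-cr^2}$. At regular lattice points, $|\cG-\cG_{c_0/\delta}|\le e^{-c/\delta^2}$.
\item[(c)] At regular lattice points with $\tilde\tau\le4$ and $\tilde x\ge\Lambda/4$, we have $\cG=\tilde x+O(e^{-b})$.
\item[(d)] Consider regular lattice points with $\Lambda$ fixed, $s,\delta,\tilde\gamma\to0$, $\tilde\tau\to1$ and $\hat x/s\to y$. Then $\prob_{\rm step}(Y\le n)\to F_{\rm GUE}(y)$, the GUE Tracy--Widom distribution function.
\end{enumerate}
\end{lm}

\begin{proof}
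\emph{The prefactor.} On the kept part of the imaginary axis, $|p|\ge e^{c|\omega|^2}$. For an actual ring, $|p|\ge(1+\eps^2|\omega|^2/4)^{M/2}$ on the whole axis, so the part $|\omega|\ge c_0/\eps$ contributes $O(|z|e^{-cM})$ to \eqref{eq:AH}. Since $|\hat x|+\tau\le Cs\Lambda$, we obtain
\begin{equation}\label{eq:pref}
|A_1'(0)|\ge c,\qquad|H(\omega)|\le\frac{C|z|}{|\Re\omega|},\qquad e^{\hat xA_1+\tau A_2+2B}=1+O(\Lambda s|z|).
\end{equation}

\emph{The measures.} On the rays of $\Gamma_{\rm main}$, \eqref{eq:local} gives
\[
\Re\Psi\le\Re(\hat xU)+C(\tilde\tau b^3+b^2)-c(\tilde\tau+|\tilde\gamma|)|s\omega|^2 .
\]
On the rays of $\Gamma_{\rm in}$ and $\Gamma_{\rm near}$, we have $-\tau\Re V\le C\tilde\tau b^3$ and $-\tau\Re V\le C\tilde\tau$ respectively. Always $|\hat xU|\le C\Lambda|s\omega|$. The complex shifts of $\tilde\tau$ and $\tilde\gamma$ in (a) change $\Psi$ by $O(1)$. Combining these bounds with \eqref{eq:pbounds}, \eqref{eq:pref} and $|\gamma|\le1/2$, we find on the rays that
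\begin{equation}\label{eq:dens}
|\mu_0|\le\kappa\,e^{-c|s\omega|^2}|\dd\omega|,\qquad
|\mu_1|\le s|z|\kappa\,e^{-c|s\omega|^2}|\dd\omega|,\qquad
|\mu_2|\le|z|\kappa'e^{-c|\omega|^2}|\dd\omega|,
\end{equation}
with $\kappa=\kappa'=e^{C\Lambda^2}$. In case (c) we have $\Re(\hat xU)\le-c\Lambda|s\omega|$, so we can take $\kappa=e^{-\Lambda}$ and $\kappa'=C$.

For regular points we must also bound the arcs. By Lemma~\ref{lm:arc} and $\tau/\eps^3\ge\delta^2$, the integral of $\eps|e^{\Psi(\omega)-\Psi(\omega_0)}||\dd\omega|$ over an arc is at most
\[
C\sum_{j\ge1}j^2\exp\Big(C\Lambda\delta^{-1}\log(2+j)-\delta^2\big(c(j-1)^2-C\big)_+\Big)\le\exp\big(C\Lambda\delta^{-1}\log(1/\delta)\big).
\]
Now use \eqref{eq:dens} at $\omega_0$ and $\Lambda\le\delta^{-1/4}$. On the arcs, the total masses of $|\mu_0|/|\Re\omega|$, $|\mu_1|/|\Re\omega|$ and $|\mu_2|$ are at most $e^{-c/\delta^2}$ times $1$, $s|z|$ and $|z|$ respectively. All of these bounds also hold for the $\nu_j$.

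\emph{The series.} Suppose that the line $\Re\omega=a$ separates the points $\omega_i$ from the points $\omega_j'$. Write $(\omega'-\omega)^{-1}=\int_0^\infty e^{y(\omega-a)}e^{-y(\omega'-a)}\dd y$. The Cauchy--Schwarz inequality for determinants, together with Cauchy's determinant formula, gives
\[
\Big|\det\Big[\frac1{\omega_i-\omega_j'}\Big]\Big|^2\le W_a(\omega)W_a(\omega'),\qquad
W_a(\omega)=\prod_i\frac1{|\Re\omega_i-a|}\prod_{i<j}\Big|\frac{\omega_i-\omega_j}{\omega_i+\bar\omega_j-2a}\Big|^2 .
\]
For a positive measure $\pi$ on one side of the line, let $\|\pi\|_a=\int|\Re\omega-a|^{-1}\dd\pi$ and $\cN_a(\pi)=\sum_{m\ge0}\frac1{m!}\int W_a\,\dd\pi^{\otimes m}$. Each pair factor in $W_a$ is at most $1$. Hence
\[
\cN_a(\pi+\pi')\le\cN_a(\pi)\cN_a(\pi'),\qquad\cN_a(\pi)\le e^{\|\pi\|_a}.
\]
If all pair factors on the support of $\pi$ are at most $1-c$, then also $\cN_a(\pi)\le\exp(C\log^2(2+\|\pi\|_a))$.

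Expand $S-1=\sum_{i,j=0}^2S_{ij}$, where $S_{ij}$ collects the terms in which the largest index of a $\mu$-factor is $i$ and the largest index of a $\nu$-factor is $j$. Then
\[
|S_{ij}|\le\big\||\mu_i|\big\|_a\,\big\||\nu_j|\big\|_a\ \cN_a\Big(\sum_{k\le i}|\mu_k|\Big)\cN_a\Big(\sum_{k\le j}|\nu_k|\Big).
\]
We take $a=1/(2s)$ if $i=2>j$, $a=-1/(2s)$ if $j=2>i$, and $a=0$ otherwise. In the first case $\||\mu_2|\|_a\le Cs|z|\kappa'$, and the second case is symmetric.

To bound $\cN_a$, cut the part $|s\omega|\le\Lambda^2$ of $\mu_0,\mu_1$ and the part $|\omega|\le\Lambda^2$ of $\mu_2$ into $O(\log\Lambda)$ dyadic annuli. Within each annulus the pair factors are at most $1-c$. What remains has norm at most $1$. So each factor $\cN_a$ is at most $\cN:=\exp(C\Lambda^4\log\Lambda)$. In case (c) all the norms are bounded, and we can take $\cN=C$. We conclude that
\begin{equation}\label{eq:Sij}
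|S_{00}|\le C\kappa^2\cN^2,\qquad|S_{22}|\le C\kappa'^2|z|^2\cN^2,\qquad|S_{ij}|\le C\kappa\kappa's|z|\cN^2\ \text{ for all other }(i,j).
\end{equation}

\emph{Conclusion.} The term $S_{00}$ does not depend on $z$, and $|z|\le s$. By \eqref{eq:pref} and \eqref{eq:Sij}, the integrand $e^{\hat xA_1+\tau A_2+2B}S$ differs from the constant $1+S_{00}$ by at most $s|z|\exp(C\Lambda^4\log\Lambda)$. This proves (a).

For (b), multiply by a complex number $\lambda$ the parts of all contours with $r<|s\omega|\le r'$, including those of the imaginary axis. Because of the Gaussian factors, the estimates above persist for $|\lambda|\le e^{c'r^2}$ with a small $c'>0$. The resulting function of $\lambda$ is holomorphic and bounded by $e^{\Lambda^5}$. It equals $\cG_r$ at $\lambda=0$ and $\cG_{r'}$ at $\lambda=1$. Since $r^2\ge\Lambda^6$, the Schwarz lemma gives the first claim. The second follows in the same way, with the arcs and the rest of the imaginary axis multiplied by $\lambda$.

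For (c), \eqref{eq:xhat} and \eqref{eq:series} show that the coefficient of $z$ in $\cC_n$ is $xA_1'(0)$. By \eqref{eq:Sij}, $\cG=\tilde x(1+S_{00})+O(e^{-\Lambda}+|z|/s)=\tilde x+O(e^{-b})$.

For (d), \eqref{eq:exact} gives $\prob_{\rm step}(Y\le n)=1+S_{00}+O(se^{\Lambda^5})$. Use the variable $s\omega$. By dominated convergence, $1+S_{00}$ tends to the series \eqref{eq:S} with the weights $e^{\pm(y\omega-\omega^3/3)}\dd\omega/(2\pi\ii)$, on a left contour oriented upward and a right contour oriented downward. This is the Fredholm series of the Airy kernel on $(y,\infty)$.
\end{proof}

\begin{prop}\label{prop:interp}
Fix $s$, $\Lambda$ and the sign of $\gamma$. There is a function $g(\delta,P)$ with the following properties. It is holomorphic and bounded by $2e^{\Lambda^5}$ for $|\delta|\le c_0\Lambda^{-3}$ and $P$ within $\Lambda^{-9}$ of the admissible set. It vanishes at $\delta=0$. At regular midpoints,
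\begin{equation}\label{eq:interp}
\prob(X\le x)-F(x;\tau,\gamma)=g(\delta,P)+O(\delta e^{-\Lambda}).
\end{equation}
Moreover, $\tilde x\mapsto F(s\tilde x;\tau,\gamma)$ extends holomorphically to the unit disk around each admissible value, and is bounded there by $2e^{\Lambda^5}$.
\end{prop}

\begin{proof}
Let $\cF_r(\delta,P)=\int_{-1/2}^{1/2}(\partial_{\tilde x}\cG_r)(\tilde x+\delta y)\,\dd y$. By Cauchy's estimate, Lemma~\ref{lm:G}(a) and the first part of (b) hold for $\cF_r$, with $\tilde x$ moved by at most $1$. In particular $\cF_\infty(P)=\lim_{r\to\infty}\cF_r(0,P)$ exists and is continuous. Put $r_0=\Lambda^3$ and $g(\delta,P)=\cF_{r_0}(\delta,P)-\cF_{r_0}(0,P)$.

At a regular midpoint, define $r_{j+1}=\min(2r_j,c_0/\delta)$ until $r_J=c_0/\delta$ is reached. Apply the Schwarz lemma in the disk of radius $c_0/r_{j+1}$. It shows that the values of $\cF_{r_{j+1}}-\cF_{r_j}$ at $\delta$ and at $0$ differ by at most $C\delta r_je^{-cr_j^2}$. By \eqref{eq:Gdiff} and Lemma~\ref{lm:G}(b), both $\prob(X\le x)-\cF_{r_J}(\delta,P)$ and $\cF_\infty(P)-\cF_{r_J}(0,P)$ are $O(\delta^{-1}e^{-c/\delta^2})$. Summing these bounds gives \eqref{eq:interp} with $\cF_\infty(P)$ in place of $F$. Since $\cF_\infty$ does not depend on $\rho$, the half-filled limit shows that $\cF_\infty(P)=F(x;\tau,\gamma)$.
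\end{proof}

\subsection{Asymptotics for large $\tau$}

Let $z(\lambda)$ be the inverse function of $A_1$ near $0$, and define
\[
\cE(\lambda)=A_2(z(\lambda))-\frac{L\lambda}{L-1},\qquad
\cK(\lambda)=\frac{2\sinh(\eps\lambda/2)}{\eps}\,\frac{\lambda z'(\lambda)e^{2B(z(\lambda))}}{A_1'(0)z(\lambda)^2}.
\]
Stirling's formula gives $\beta_k=(2\pi k)^{-1/2}\big(1-\frac{1-\chi}{12kM}+O(M^{-2})\big)$ uniformly in $k$. By \eqref{eq:series}, for large $M$ the functions $\cE$ and $\cK$ are holomorphic in a fixed disk. There they differ by $O(1/M)$ from the functions $\cE_0$ and $\cK_0$ built from $A_1^0,A_2^0,B^0$ with $\eps=0$ and $L=\infty$. We have $\cK(0)=1$ and $\cE(\lambda)=D\lambda^2/2+O(\lambda^3)$, where
\begin{equation}\label{eq:D}
D=\frac{\beta_2}{\beta_1^2}\frac{L^2}{(L-1)(2L-1)}=D_0\Big(1+\frac{1+11\chi}{8M}+O(M^{-2})\Big),\qquad D_0=\frac{\sqrt\pi}2 .
\end{equation}
Up to scaling, $D$ is the diffusion constant of \cite{DEM}. For a small absolute constant $c_2$, let
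\[
I(x)=\int_{-\ii c_2}^{\ii c_2}e^{\lambda x+\tau\cE(\lambda)}\cK(\lambda)\frac{\dd\lambda}{2\pi\ii\lambda},
\]
where the contour passes to the right of $0$. Define $I_0$ in the same way with $\cE_0$ and $\cK_0$.

\begin{prop}\label{prop:large}
There are $c_1,M_1>0$ such that, for $\tau\ge1$, $M\ge M_1$ and every midpoint with $|x|\le c_1\tau$,
\[
\prob(X\le x)=I(x)+O(e^{-c\tau}).
\]
Consequently $F(x;\tau,\gamma)=I_0(x)+O(e^{-c\tau})$ for $|x|\le c_1\tau$.
\end{prop}

The proof uses the circle $|z|=e^{1/2}$ and the function
\[
G(z)=\Re\big(A_2^0(z)-A_1^0(z)\big)=\frac1{2\pi}\int_\realR(v^2-1)\log|1-ze^{-v^2/2}|\,\dd v .
\]

\begin{lm}\label{lm:sign}
We have $G(\ii y)<0$ for $0<y\le e^{1/2}$. Also $G(e^{1/2+\ii\theta})<0$ for $0\le\theta\le\pi/2$, and $G(e^{1/2+\ii\theta})\le1/\pi$ for $\pi/2\le\theta\le\pi$.
\end{lm}

\begin{proof}
The function $k(a)=a^{-1}\log(1+a^2)$ is increasing on $(0,e^{1/2}]$. Since $\int(v^2-1)e^{-v^2/2}\dd v=0$,
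\[
G(\ii y)=\frac y{4\pi}\int(v^2-1)e^{-v^2/2}\big(k(ye^{-v^2/2})-k(ye^{-1/2})\big)\dd v<0 .
\]
If $\cos\theta\le0$, the logarithm in $G$ lies between $0$ and $e^{(1-v^2)/2}$. Then $G\le\frac1{2\pi}\int_{|v|>1}(v^2-1)e^{(1-v^2)/2}\dd v=1/\pi$.

Now let $\cos\theta\ge0$, and put $l(u)=-\log|1-e^{-u+\ii\theta}|$. The substitution $u=|1-v^2|/2$ gives
\[
\pi G=-\frac4{15}+\int_0^{1/2}u\,l(u)\Big(\frac2{\sqrt{1-2u}}-\frac2{\sqrt{1+2u}}\Big)\dd u-\int_{1/2}^\infty u\,l(u)\frac{2\,\dd u}{\sqrt{1+2u}} .
\]
Since $l(u)$ is convex in $\cos\theta$, we have $u\,l(u)\le-u\log(1-e^{-u})\cos\theta\le\frac12\cos\theta$. The second step applies $-\log a\le(1-a)/\sqrt a$ to $a=e^{-u}$ and to $a=1-e^{-u}$. We also have $l(u)\ge e^{-u}\cos\theta-e^{-2u}/2$. Therefore
\[
\pi G\le-\frac4{15}+(2-\sqrt2)\cos\theta-\sqrt{2/e}\,\cos\theta+\frac1{2\sqrt2\,e}<-0.13 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
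In this proof $o(1)$ denotes a quantity which is uniformly small when $c_1$ and $1/M_1$ are small. Thus $\hat x=-\tau(1+o(1))$. We evaluate \eqref{eq:exact} on the circle $z=e^{1/2+\ii\theta}$. By complex conjugation it suffices to estimate the integrand for $0\le\theta\le\pi$.

\emph{Continuation.} Let $\Pi$ be the union of the half disk $\{|z|\le e^{1/2},\ \Re z\le0\}$ and the circular arc $0\le\theta\le\pi/2$. In \eqref{eq:AH}, rotate the segment $[-3\ii,3\ii]$ clockwise by a small fixed angle, and reconnect it to the imaginary axis along $|\omega|=3$. Call the new contour $\Gamma_+$. On the rotated segment, $e^{-\omega^2/2}$ either equals $1$ or lies in the open fourth quadrant. On the rest of $\Gamma_+$ its modulus exceeds $e^4$. So for large $M$ the set $p(\Gamma_+)$ stays a fixed distance away from $\Pi$.

Hence Lemma~\ref{lm:formula} continues analytically to $\Pi\setminus\{0\}$, with $\Gamma_+$ separating the left roots from the right roots. On $\Pi$, the functions $A_1,A_2,B$ converge uniformly to the continuations of $A_1^0,A_2^0,B^0$ as $M\to\infty$. Write $\cC(x)$ and $\cS(x)$ for the expressions in Lemma~\ref{lm:formula}, regarded as entire functions of $x$. Here we use principal branches for the logarithms in $\Psi$, so that $|\Im U|\le C|\omega|$. For complex $x$ within distance $1$ of $[-c_1\tau,c_1\tau]$,
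\begin{equation}\label{eq:Cbound}
|\cC(x)|\le Ce^{\tau(G(z)+o(1))},\qquad z\in\Pi .
\end{equation}

\emph{The masses of the roots.} Let $r_1$ be a large constant. By \eqref{eq:local}, the points of the level curve $|p|=e^{1/2}$ with $r_1\le|\omega|\le c_0/\eps$ lie close in angle to the diagonals. There $\Re\Psi\le-\tau|\omega|^2$ on the left and $\Re\Psi\ge\tau|\omega|^2$ on the right. At most $Cr^2$ roots have $|\omega|\le r$, for $1\le r\le c_0/\eps$. The rest of the level curve consists of four arcs, on which Lemma~\ref{lm:arc} gives $|\Re\Psi|\ge c\tau\eps^{-3}(1+\eps^2|\omega|^2)$ with the same signs. All roots stay a fixed distance away from $\Gamma_+$, so $H$ is bounded at the roots. Also $|p/p'|=|Q/\omega|\le C(1+|\omega|)$ there. Consequently the roots with $|\omega|\ge r_1$ have total absolute mass at most $Ce^{-\tau}$.

Each remaining root is within $o(1)$ of a solution $\xi$ of $\xi^2=-1-2\ii(\theta-2\pi k)$, $k\in\intZ$. There is one left and one right solution for each $k$. With $a=\Re\xi$ we have
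\[
a^2(a^2+1)=(\theta-2\pi k)^2,\qquad\Re(-\xi-\xi^3/3)=\tfrac23a^3 .
\]
So the mass of such a root is at most $C\exp(-\tau(\frac23|a|^3-o(1)))$. Moreover $|a|>1$ unless $k=0$ and $\theta<\pi/2$.

\emph{The term $\cC(\cS-1)$.} By Hadamard's inequality, the squared determinant in \eqref{eq:S} is at most $(Cm)^m$. It vanishes if a root is repeated. If $\theta\ge\pi/2$, both measures have total absolute mass at most $Ce^{-\tau/2}$, and so $|\cS-1|\le Ce^{-\tau}$. If $\theta\le\pi/2$, each measure has one atom of size at most $Ce^{o(1)\tau}$ and its other atoms have bounded total mass, so $|\cS-1|\le Ce^{o(1)\tau}$. By \eqref{eq:Cbound} and Lemma~\ref{lm:sign}, $|\cC(\cS-1)|\le Ce^{-c\tau}$ in both cases. Cauchy's estimate in $x$ gives the same bound for the difference quotient in \eqref{eq:exact}.

\emph{The term $\cC$.} At a midpoint $x$, this term contributes
\[
\frac1{A_1'(0)}\int\cC(x)\,\frac{2\sinh(\eps A_1/2)}{\eps}\,\frac{\dd z}{2\pi\ii z^2}.
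\]
Keep the part $|\theta|\le\pi/2$ of the circle. Deform the rest onto the imaginary axis, passing to the left of $0$. Near $0$, move the contour onto the curve $A_1(z)\in[-\ii c_2,\ii c_2]$, which is tangent to the imaginary axis. The substitution $\lambda=A_1(z)$ turns this piece into $I(x)$. On the short connecting pieces, $G\le-c$ because $A_2^0-A_1^0$ is a positive multiple of $z^2$ to leading order. On the rest of the contour, $G\le-c$ by Lemma~\ref{lm:sign}. So these parts are $O(e^{-c\tau})$ by \eqref{eq:Cbound}.

The statement about $F$ follows from the half-filled limit.
\end{proof}

On the contour of $I$ we have $\Re\cE\le-c|\lambda|^2$. Comparing with the Gaussian integral gives, for $\tau\ge1$ and real $x$,
\begin{gather}
I_0(x)=\Phi\big(x/\sqrt{D_0\tau}\big)+O(\tau^{-1/2}),\qquad|I_0'(x)|\le C\tau^{-1/2},\label{eq:I0}\\
I(x)-I_0(x)=\Phi\big(x/\sqrt{D\tau}\big)-\Phi\big(x/\sqrt{D_0\tau}\big)+O(M^{-1}\tau^{-1/2}).\label{eq:Idiff}
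\end{gather}
To see \eqref{eq:Idiff}, interpolate linearly between $(\cE_0,\cK_0)$ and $(\cE,\cK)$. The derivative of $e^{\tau\cE}\cK-e^{\tau D\lambda^2/2}$ along the interpolation is at most $CM^{-1}(|\lambda|+\tau|\lambda|^3+\tau^2|\lambda|^5)e^{-c\tau|\lambda|^2}$. Integrating this against $|\dd\lambda|/|\lambda|$ gives the error term.

If $c_1\tau/4\le|x|\le c_1\tau$, shifting the contour by a small constant in the direction of $-x$ shows that $I(x)$ and $I_0(x)$ equal $\mathbf 1_{x>0}+O(e^{-c\tau})$. Hence, for $\tau\ge1$ and $M\ge M_1$,
\begin{equation}\label{eq:exptail}
\prob(|X|\ge c_1\tau/2)\le Ce^{-c\tau},
\end{equation}
and the same bound holds for the law $F$.

\subsection{A preliminary estimate}

From now on we use the \emph{natural scales}
\begin{equation}\label{eq:natural}
s=\min(1,\sigma),\qquad\Lambda=\Lambda_0+\tilde\tau+|\tilde x| .
\end{equation}
With these, $P$ is admissible and $\max(\tilde\tau,|\tilde\gamma|)\ge1$. If $\tau\le1$, then $\delta=1/\Sigma$. If $\tau\ge1$, then $\delta=\eps$ and $\Lambda\ge\tau$.

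\begin{lm}\label{lm:apriori}
At every midpoint, $|\prob(X\le x)-F(x;\tau,\gamma)|\le C(\delta^2+\Lambda^{-60})$. Moreover, if $\tau\le2$ or $|x|\ge c_1\tau/2$, then $|F(x;\tau,\gamma)-\mathbf 1_{x>0}|\le C\Lambda^{-60}$.
\end{lm}

\begin{proof}
We may assume $M\ge M_1$, since otherwise $\delta\ge c$. For $\tau\le2$, both claims follow from Proposition~\ref{prop:tail} in the appendix. For $\tau\ge2$ and $|x|\le c_1\tau/2$, use Proposition~\ref{prop:large}, \eqref{eq:Idiff} and \eqref{eq:D}.

Let $\tau\ge2$ and $|x|\ge c_1\tau/2$. We claim that $\prob(|X|\ge|x|)\le C(\eps^2+\Lambda^{-60})$. The half-filled limit then gives the bound for $F$, and the lemma follows. If $|x|\le\tau^2$ or $\tau\ge1/\eps$, the claim follows from \eqref{eq:exptail}. Otherwise, use stationarity to write $X$ as a sum of $\lfloor\tau\rfloor$ increments, each distributed as some $X(t',\ell')$ with $\tau'\in[1,2]$. Proposition~\ref{prop:tail} and a union bound give $\prob(|X|\ge|x|)\le C_q\tau\big((\tau/|x|)^q+\eps^q\big)$. Take $q=121$.
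\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The next lemma is the form of the polynomial method \cite{CGTV} that we need.

\begin{lm}\label{lm:markov}
Let $d\le5$ and $m\ge1$. Let $\psi$ be holomorphic on the polydisk of radius $4$ in $\complexC^d$, with $|\psi|\le e^m$. Suppose that $|\psi|\le\eta$ on a $cm^{-2}$-dense subset of $[-1,1]^d$, where $c$ is a sufficiently small absolute constant. Then $|\nabla\psi|\le Cm^2(\eta+e^{-m})$ on $[-1,1]^d$.
\end{lm}

\begin{proof}
Let $T$ be the Taylor polynomial of $\psi$ of total degree $\lceil10m\rceil$. Then $|\psi-T|\le e^{-m}$ on the polydisk of radius $2$, so $|\nabla(\psi-T)|\le Ce^{-m}$ on the cube. Markov's inequality states that a polynomial $f$ of degree $j$ satisfies $\max|f'|\le j^2\max|f|$ on $[-1,1]$. Hence $\max|\nabla T|\le Cm^2\max|T|$ on the cube. By density, $\max|T|\le\eta+e^{-m}+\frac12\max|T|$, and the lemma follows.
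\end{proof}

The bound \eqref{eq:main} is trivial if $\delta\ge c$, so we assume that $\delta$ is small.

\medskip\noindent\emph{Step 1: midpoints, when $\tilde\tau\ge\delta^5$.} We claim that
\begin{equation}\label{eq:mid}
|\prob(X\le x)-F(x;\tau,\gamma)|\le C(\delta^2+\delta/\Lambda).
\end{equation}
The right side is at most $C(\Sigma^{-1}+M^{-1})$. Put $\delta_0=\Lambda^{-30}$. If $\delta\ge\delta_0$, the claim follows from Lemma~\ref{lm:apriori}.

Suppose $\delta\le\delta_0$, and keep $s$ and $\Lambda$ fixed. Choose a closed cube $\mathcal Q$ of side $\Lambda^{-10}$ which contains $P$, on which $\tilde\gamma$ does not change sign, and whose interior is admissible. Consider the box $[0,\delta_0]\times\mathcal Q$. We measure distances in it after rescaling it to $[-1,1]^5$.

Regular midpoints are $C\Lambda^{-19}$-dense in this box. Indeed, take a point $(\delta',\rho',\tilde\tau',\tilde\gamma',\tilde x')$ at distance at least $\Lambda^{-19}$ from the boundary. Let
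\[
M'=(s\delta')^{-2},\qquad N'=\lceil M'/(1-\rho')\rceil,\qquad L'=\lceil N'/\rho'\rceil .
\]
The ring with $L'$ sites and $N'$ particles has density $\rho'+O(1/M')$, and its value of $M$ is $M'+O(1)$. We can choose the time to match $\tilde\tau'$ exactly, the location to match $\tilde\gamma'$ within $O(\delta_0^2)$, and a midpoint to match $\tilde x'$ within $O(\delta_0)$. The resulting point is within distance $C\Lambda^{-20}$ of the given one, so it lies in the box. It is regular because $\tilde\tau'\ge\frac12\Lambda^{-29}\ge\delta_0^5$.

The natural scales \eqref{eq:natural} of each regular midpoint in the box are comparable to $s$ and $\Lambda$. So Lemma~\ref{lm:apriori} and \eqref{eq:interp} give $|g|\le C\delta_0^2$ at these points. By Proposition~\ref{prop:interp}, Lemma~\ref{lm:markov} applies with $m=\Lambda^6$. It gives
\[
|\partial_\delta g|\le C\Lambda^{12}\delta_0^{-1}\big(\delta_0^2+e^{-\Lambda^6}\big)\le C\Lambda^{-18}
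\]
throughout the box. Since $g(0,P)=0$, we get $|g(\delta,P)|\le C\delta\Lambda^{-18}$. Now \eqref{eq:interp} proves \eqref{eq:mid}.

\medskip\noindent\emph{Step 2: from midpoints to all $x$.} The function $\prob(X\le x)$ is constant between consecutive lattice points, which are $\eps$ apart. Since $\eps/\sigma=1/\Sigma$, it suffices to show that $\partial_xF\le C/\sigma$.

If $\Lambda$ is bounded, this follows from Cauchy's estimate and the last statement of Proposition~\ref{prop:interp}. Let $\Lambda$ be large. If $\tau\ge2$ and $|x|\le\frac34c_1\tau$, put $F_*=I_0$. Otherwise let $F_*$ be the constant $\mathbf 1_{x>0}$. By Proposition~\ref{prop:large} and Lemma~\ref{lm:apriori}, $|F-F_*|\le C\Lambda^{-60}$ on the interval of radius $s/4$ around $x$. On the disk of radius $s$, the function $F-F_*$ is holomorphic and bounded by $e^{\Lambda^6}$. Lemma~\ref{lm:markov} with $d=1$ gives $s|\partial_x(F-F_*)|\le C\Lambda^{-48}$. Together with \eqref{eq:I0}, this is the required bound.

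\medskip\noindent\emph{Step 3: the case $\tilde\tau<\delta^5$.} Here $s=|\gamma|^{1/2}$, $\delta=1/\Sigma$ and $\chi^2t\le\delta^2$. We show that the laws of $X$ and $\xi_\gamma$ are both within Kolmogorov distance $C\delta$ of the centered Gaussian law with variance $|\gamma|(1-|\gamma|)$.

Let $\ell_0=\lfloor(1-2\rho)t\rfloor$. Then $Y(t,\ell_0)$ is the number of particles which start in $(0,\infty)$ and end in $(-\infty,\ell_0]$, minus the number which start in $(-\infty,0]$ and end in $(\ell_0,\infty)$. Let $\Delta$ be the displacement of a particle conditioned to start at $0$. By translation invariance, $\EE|Y(t,\ell_0)|\le\rho\,\EE|\Delta-\ell_0|$. The variable $\Delta$ is at most the number of jump attempts of the particle, which is Poisson with mean $t$. Also $\rho\,\EE\Delta=\EE J_0(t)\ge\chi t$. Since $|\ell_0-t|\le2\rho t+\sqrt t$, we obtain
\[
\EE|Y(t,\ell_0)|\le2\rho\sqrt t+3\rho^2t\le C\delta .
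\]
So with probability at least $1-C\delta$ we have $Y(t,\ell_0)=0$, and then $|X(t,\ell_0)|\le C\eps\delta$. The difference $X(t,\ell)-X(t,\ell_0)$ is a centered and scaled hypergeometric variable with variance $|\gamma|(1-|\gamma|)(1+O(\delta^2))$. The Berry--Esseen theorem now gives the claim for $X$.

For $\xi_\gamma$, use \eqref{eq:couple} with $\gamma'=0$. Proposition~\ref{prop:tail} gives $\prob(|\xi_0|>\delta s)\le C(\tau^{1/3}/(\delta s))^2\le C\delta^{4/3}$, which suffices. This completes the proof of \eqref{eq:main}.

\medskip\noindent\emph{Step 4: the lower bound.} By Lemma~\ref{lm:apriori}, Proposition~\ref{prop:large} and \eqref{eq:I0}, the law $F$ gives mass at least $1/2$ to an interval $[-C\sigma,C\sigma]$. This interval meets at most $2C\Sigma+2$ gaps between lattice points. So $F$ increases by at least $c/(1+\Sigma)$ across one gap, on which $\prob(X\le x)$ is constant. Hence the Kolmogorov distance is at least $c\min(1,1/\Sigma)$.

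If $M\ge1$ and $\tau\le M$, then $\Sigma\le M$ and we are done. If $\tau\ge M\ge M_0$, take a midpoint $x=\sqrt{D_0\tau}+O(\eps)$. Proposition~\ref{prop:large}, \eqref{eq:Idiff} and \eqref{eq:D} give
\[
|\prob(X\le x)-F(x;\tau,\gamma)|\ge cM^{-1}-CM^{-3/2}-Ce^{-cM}.
\]
This is at least $c/(2M)$ when $M_0$ is large. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

By Theorem~\ref{thm:main} it suffices to prove the statements for $F$. Part (a) follows from Proposition~\ref{prop:large} and \eqref{eq:I0}. Part (b) is the continuity of $F$. Part (d) follows from \eqref{eq:couple} with $\gamma'=0$, because $\xi_0/\tau^{1/3}$ is tight by Proposition~\ref{prop:tail}.

For (c), fix a large $t_0$ such that $\ell=2^{1/3}wt_0^{2/3}$ is an integer. As $\tau\to0$, choose even $L\to\infty$ with $t:=2\tau L^{3/2}\to t_0$, and let $N=L/2$. Then $\gamma':=\ell/L$ satisfies $\gamma'/\tau^{2/3}\to2w$. By \eqref{eq:couple}, $(\xi_\gamma-\xi_{\gamma'})/\tau^{1/3}\to0$ in probability. By Theorem~\ref{thm:main}, the laws of $\xi_{\gamma'}$ and $X(t,\ell)$ are within Kolmogorov distance $Ct_0^{-1/3}+o(1)$.

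On any fixed window, the initial condition converges to the Bernoulli measure of density $1/2$. Since $t$ stays bounded, $h_t(\ell)$ converges in law to the height at $(t_0,\ell)$ of the stationary TASEP on $\intZ$. Now let $t_0\to\infty$ and apply \eqref{eq:BR}. \qed

\appendix
\section{Tail bounds}\label{sec:tail}

This appendix uses only the results up to Lemma~\ref{lm:G}. We keep the assumption $\rho\le1/2$.

\begin{prop}\label{prop:tail}
Let $0<s\le1$, $\tau\le2s^3$ and $\|\gamma\|\le s^2$. For every $q\ge1$ there is a constant $C_q$, depending only on $q$, such that for all $y>0$,
\[
\prob(|X|>ys)\le C_q\big(y^{-q}+(\eps/s)^q\big).
\]
A variable with law $F(\cdot\,;\tau,\gamma)$ satisfies the same bound without the second term.
\end{prop}

\begin{proof}
The second statement follows from the first by the half-filled limit. Put $\delta=\eps/s$. Since the tail is monotone in $y$ and $q$ is arbitrary, we may assume that $y$ is large and $y\le\delta^{-1/5}$. We repeatedly use that $X(t+t',\ell+\ell')-X(t,\ell)$ has the law of $X(t',\ell')$, and that $\tau$ and $\gamma$ are linear in $(t,\ell)$.

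\medskip\noindent\emph{The right tail.} Suppose $s^3\le\tau\le3s^3$ and $\|\gamma\|\le2s^2$. Apply Lemma~\ref{lm:G}(c) with $\Lambda=y$ at two lattice points with $y/4\le\tilde x_1<\tilde x_1+1\le\tilde x_2\le y/2$. By \eqref{eq:Gdiff},
\[
\int_{\tilde x_1}^{\tilde x_2}\prob(X>su)\,\dd u=\tilde x_2-\tilde x_1-\big(\cG(\tilde x_2)-\cG(\tilde x_1)\big)\le Ce^{-y^{1/4}} .
\]
Hence
\begin{equation}\label{eq:right}
\prob(X>ys/2)\le Ce^{-y^{1/4}}.
\end{equation}

\medskip\noindent\emph{Log-concavity.} Label the periodically extended particles in increasing order so that $x_N(0)\le0<x_{N+1}(0)$. Then $Y\le n$ exactly when $x_{N+n+1}(t)\ge\ell+1$. Let $T_{i,a}$ be the first time at which $x_i\ge a$. It is zero if $a\le x_i(0)$. Otherwise
\[
T_{i,a}=\max(T_{i,a-1},T_{i+1,a+1})+e_{i,a},
\]
where the $e_{i,a}$ are standard exponential variables, independent apart from the identification $e_{i+N,a+L}=e_{i,a}$. Thus $T_{i,a}$ is a maximum of finitely many sums of these variables. In particular it is a convex function of them.

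The step initial condition maximizes every $x_i(0)$, so $\prob(Y\le n)\le\pi(t):=\prob_{\rm step}(Y(t,\ell)\le n)$. Pr\'ekopa's theorem \cite{Pre} says that marginals of log-concave functions are log-concave. Apply it to the exponential density multiplied by the indicator of the convex set $\{(e,t):T_{N+n+1,\ell+1}(e)\le t\}$. It shows that $\pi$ is log-concave in $t$.

\medskip\noindent\emph{The left tail.} Suppose first that $\tau=s^3$, that $|\gamma|\le2/L$, and that $s$ and $\delta$ are smaller than suitable absolute constants. Let $1\le y\le\delta^{-1/2}$, and let $n$ correspond to the largest lattice point $x\le-ys$. Then $\hat x=-y's$ with $y\le y'\le y+3$. Keep $\ell$ and $n$ fixed, and consider the times
\[
t_j=t+\frac{(y'+j)s}{\eps\chi},\qquad j=0,1 .
\]
At time $t_j$ we have $\hat x/s=j$, $\tilde\tau=1+O(\delta)$ and $\tilde\gamma=O(\delta^{1/2})$. By Lemma~\ref{lm:G}(d), $\pi(t_j)$ is close to $F_{\rm GUE}(j)$. Since $0<F_{\rm GUE}(0)<F_{\rm GUE}(1)$, we get $\pi(t_0)\le e^{-c}\pi(t_1)$. Log-concavity now gives
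\[
\prob(X\le-ys)\le\pi(t)\le\pi(t_0)\big(\pi(t_0)/\pi(t_1)\big)^{y'}\le e^{-cy}.
\]

Next suppose $s^3\le\tau\le3s^3$ and $|\gamma|\le1/L$, with any $s\le1$ and with $y$ large and at most $\delta^{-1/5}$. Cut $[0,t]$ into $k$ equal parts, where $k$ is a large absolute constant. Use the intermediate locations $\lfloor(1-2\rho)jt/k\rfloor$. Each increment of $X$ is of the type just treated, with scale $(\tau/k)^{1/3}$. A union bound gives
\begin{equation}\label{eq:left}
\prob(X<-ys/2)\le Ce^{-cy}.
\end{equation}

\medskip\noindent\emph{The general case.} Choose $t'$ with $\tau'=s^3$. Write $X=X(t+t',\ell+\ell')-X'$, where $X'$ has the law of $X(t',\ell')$. To bound $\prob(X>ys)$, choose $\ell'$ with $|\gamma'|\le1/L$. Then apply \eqref{eq:right} to the first term and \eqref{eq:left} to $X'$. To bound $\prob(X<-ys)$, choose $\ell'$ with $|\gamma+\gamma'|\le1/L$. Then apply \eqref{eq:left} to the first term and \eqref{eq:right} to $X'$. The hypotheses of \eqref{eq:right} hold in both cases because $1/L\le\delta^2s^2$.
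\end{proof}

\end{document}
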